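\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{main}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mel}{\mathcal{M}}

\begin{document}

\begin{center}
{\Large\bf Sharp bounds in every degree for the limit cycles bifurcating from double diagonalizable piecewise linear centers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
{\bf Abstract}
\end{center}
We study the period annuli of non-Hamiltonian piecewise linear vector fields formed by two saddles or two diagonalizable nodes glued along a straight line. We perturb both components and the switching line by polynomials of an arbitrary degree $n$. We prove that the first Melnikov function, unless it vanishes identically, has at most $n+1$ zeros on the whole annulus, counted with multiplicity. The bound is attained for every $n$ and every ratio of the eigenvalues, which solves the infinitesimal Hilbert problem for these centers. For generic centers we also determine the cyclicity to all orders within the piecewise linear vector fields with an algebraic switching curve of degree at most $n$: it is exactly $n+1$. The main tool is a rule of Descartes type. It bounds the number of zeros of a function in terms of the order in which the real poles and zeros of its Laplace transform occur.
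\bigskip

\noindent{\small{\bf Key-words}: Piecewise linear vector fields, Limit cycles, Infinitesimal Hilbert problem, Darboux first integrals, Chebyshev systems, Laplace transform}

\noindent{\small{\bf 2020 Mathematics Subject Classification:} 34A36, 34C07, 34C08, 41A50, 44A10}

\tableofcontents

\section{Introduction and statement of the main results}

Hilbert's 16th Problem asks how the number of limit cycles of a planar polynomial vector field depends on its degree. In its piecewise version one considers a pair $X=(X_+,X_-)$ of polynomial vector fields, acting on $\{y>0\}$ and on $\{y<0\}$ respectively. One then counts the \emph{crossing limit cycles}, that is, the isolated periodic orbits which cross $\Sigma=\{y=0\}$ transversally.

Degree one is now well understood. An example with three limit cycles was validated in \cite{LP}. Carmona, Fern\'andez-S\'anchez and Novaes \cite{CFN} gave the upper bound eight, and Xu and Yu \cite{XY} recently lowered it to three. Arakaki and Panazzolo \cite{AP} studied the \emph{double diagonalizable} (D-D) vector fields, whose components are linear and have diagonalizable linear parts with non-zero real eigenvalues. Using Darboux first integrals, they proved that the limit cycles of these vector fields have multiplicity at most two.

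The first step towards higher degrees is the \emph{infinitesimal Hilbert problem}. One perturbs a center by polynomials of degree $n$ and asks for the maximal number of zeros of the first Melnikov function. For piecewise linear centers this has been studied extensively when the components are Hamiltonian, both with a straight switching line \cite{LH,LHR,BPT} and with an algebraic switching curve \cite{BBLN,WZZ,SC}. When the components are not Hamiltonian, the periodic orbits are in general transcendental and the Melnikov function is an integral along level curves of a Darboux function. Such integrals are much harder to treat than Abelian ones, since no Picard--Fuchs equation is available (see the discussion by Novikov in \cite{Nov}).

We call a D-D vector field with a continuum of crossing periodic orbits a \emph{D-D center}. It is \emph{non-Hamiltonian} if the traces of $X_+$ and $X_-$ are not both zero. Given such a center, consider the perturbation
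\begin{equation}\label{eq:pert}
X_\varepsilon=\begin{cases}X_++\varepsilon Y_+&\text{if }y>\varepsilon\psi(x),\\ X_-+\varepsilon Y_-&\text{if }y<\varepsilon\psi(x),\end{cases}
\end{equation}
where the vector fields $Y_\pm$ and the function $\psi$ are polynomial of degree at most $n$. The periodic orbits of $X$ form an annulus, which we shall parametrize by $t\in(0,\infty)$. On compact sets the return map of \eqref{eq:pert} has the form $t\mapsto t+\varepsilon M(t)+O(\varepsilon^2)$, and $M$ is the \emph{first Melnikov function}. Our main result is the following.

\begin{main}\label{T:1}
Let $X$ be a non-Hamiltonian D-D center and let $n\geqslant1$. If the first Melnikov function of \eqref{eq:pert} is not identically zero, then it has at most $n+1$ zeros in $(0,\infty)$, counted with multiplicity.

This bound is sharp for every $X$ and every $n$. More precisely, given any $n+1$ periodic orbits of $X$, there is a perturbation with $Y_-=0$ and $\psi=0$ for which a hyperbolic crossing limit cycle bifurcates from each of them.
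\end{main}

A first order analysis does not always detect all the limit cycles that bifurcate. Our second result holds to all orders. Let $\mathcal L_n$ be the space of triples $(X_+,X_-,f)$, where $X_\pm$ are linear vector fields acting on $\{\pm f>0\}$ and $f(x,y)$ is a polynomial of degree at most $n$. We regard $X$ as the element of $\mathcal L_n$ with $f=y$. The \emph{cyclicity} of its period annulus in $\mathcal L_n$ is the least number $N$ with the following property: for each compact interval $K\subset(0,\infty)$, the return map of every element of $\mathcal L_n$ close enough to $X$ has at most $N$ isolated fixed points in $K$. We write $(a^\pm_{ij})$ for the matrix of the linear part of $X_\pm$.

\begin{main}\label{T:2}
Let $X$ be a D-D center. Assume that the ratio of the eigenvalues of $X_+$ is irrational and that $a_{11}^+a_{21}^-\neq a_{11}^-a_{21}^+$. Then, for every $n\geqslant 1$, the cyclicity of the period annulus of $X$ in $\mathcal L_n$ is exactly $n+1$.
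\end{main}

To our knowledge both theorems are new for every $n\geqslant2$. For $n=1$ they give the number two, in agreement with \cite{AP}. We do not treat centers formed by foci, nor limit cycles that bifurcate from the boundary of the annulus. For nonlinear $Y_\pm$ we do not treat Melnikov functions of higher order.

The proof has two parts. First we show that the Laplace transforms of the Melnikov functions are exactly the products $P(s)G(s)$, where $G$ is a fixed quotient of Gamma functions and $P$ is an arbitrary polynomial of degree at most $n+1$. The equivalent Mellin transform was already used for Darboux systems in \cite{Nov}, where it gives local finiteness. Then we prove a rule of signs (Theorem~\ref{T:3}). Read the poles and zeros of $G$ along the real axis from right to left. If the number of poles met gets ahead of the number of zeros by $d+1$ before the first zero, and keeps this lead, then the inverse transform of $PG$ has at most $d$ zeros whenever $\deg P\leqslant d$.

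The rule has several classical relatives. Transforms without zeros belong to Schoenberg's theory of P\'olya frequency functions, and thresholds for total positivity of finite order go back to Karlin \cite{Karlin} (see also \cite{BGKP}). The case $d=0$ is a positivity statement, of the kind studied in \cite{KP} for quotients of Gamma functions and in \cite{TDJ} for rational functions. Our difficulty is that $G$ has infinitely many zeros, and multiplication by a factor $s+z$ may create a sign change. We remove the zeros one at a time, by sending them to infinity with M\"obius transformations.

The paper is organized as follows. In Section~\ref{S:Mel} we compute the Melnikov functions and their Laplace transforms. In Section~\ref{S:Zeros} we state Theorem~\ref{T:3} and deduce Theorems~\ref{T:1} and~\ref{T:2} from it. Section~\ref{S:Ex} contains two examples, and Section~\ref{S:Tech} contains the proof of Theorem~\ref{T:3}.

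\section{Melnikov functions via Darboux first integrals}\label{S:Mel}

\subsection{The period annulus}

We take two facts from \cite{AP}. The first one is \cite[Lemma 2.1 and Proposition 2.2]{AP}. Suppose that a diagonalizable linear vector field on a half-plane has an orbit which leaves the boundary line $\Sigma$ and returns to it. Then, in suitable affine coordinates $(u,v)$, the vector field is a non-zero constant multiple of
\begin{equation}\label{eq:normal}
Z=u\,\partial_u-\lambda v\,\partial_v,
\end{equation}
the line $\Sigma$ is $\{u+v=1\}$, and one of the following holds:
\begin{itemize}
\item[(S)] $\lambda>0$ and the half-plane is $\{u+v\leqslant1\}$. We put $\mathcal D=\{u>0,\ v>0,\ u+v<1\}$.
\item[(N)] $\lambda<-1$ and the half-plane is $\{u+v\geqslant1\}$. We put $\mathcal D=\{v<0,\ u+v>1\}$.
\end{itemize}
Thus the vector field marks three points of $\Sigma$: the points $u=0$ and $u=1$, which lie on its invariant lines, and the fold $u=\lambda/(\lambda+1)$.

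The second fact follows from \cite[Lemma 2.8 and Theorem 3.10]{AP}; see also \cite{CFN2}. If a D-D vector field has a continuum of crossing periodic orbits, then either $\lambda=1$ for both components, or the two components have the same fold and their invariant lines meet $\Sigma$ at the same two points.

From now on $X$ is a non-Hamiltonian D-D center, so the second alternative holds. We can therefore choose the coordinates $(u_\pm,v_\pm)$ for $X_\pm$ so that $u_+=u_-$ and $v_+=v_-$ on $\Sigma$. The position of the fold shows that both components have the same $\lambda$, and $\lambda\neq1$.

The function $H=u^\lambda|v|$ is a first integral of \eqref{eq:normal} on $\mathcal D$. Its maximum on the closure of $\mathcal D$ is its value $H_0$ at the fold. Put
\[
h=\log H_0-\lambda\log u-\log|v|.
\]
For each $t>0$ the level set $\gamma_t=\{h=t\}\cap\mathcal D$ is a single orbit arc, which meets $\Sigma$ transversally at both ends, and these arcs fill $\mathcal D$. Let $h_\pm$ and $\gamma_t^\pm$ be the corresponding objects for $X_\pm$. Since $h_+=h_-$ on $\Sigma$, the periodic orbits of $X$ are the closures of $\gamma_t^+\cup\gamma_t^-$, $t>0$. We define return maps on a fixed analytic section transverse to the arcs $\gamma_t^+$, with $t=h_+$ as its coordinate. By transversality, on compact intervals these maps depend analytically on $t$ and on the parameters of the perturbation.

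\subsection{The space of Melnikov functions}

Let $\tau$ be the time of \eqref{eq:normal}. We define
\begin{gather*}
E_n=\{(i,j)\in\mathbb Z^2:\ i,j\geqslant-1,\ i+j\leqslant n-1\}\setminus\{(-1,-1)\},\\
J_{ij}(t)=\int_{\gamma_t}u^iv^j\,d\tau,\qquad \Mel_n=\operatorname{span}\{J_{ij}:(i,j)\in E_n\}.
\end{gather*}
The functions $J_{ij}$ are analytic on $(0,\infty)$. For a function $\Phi$ on $\Sigma$, let $[\Phi](t)$ be its value at the final point of $\gamma_t$ minus its value at the initial point. Since $Z(u^iv^j)=(i-\lambda j)u^iv^j$, we have
\begin{equation}\label{eq:bracket}
[u^iv^j]=(i-\lambda j)J_{ij}.
\end{equation}

\begin{lem}\label{L:space}
The first Melnikov function of \eqref{eq:pert} belongs to $\Mel_n$. Every element of $\Mel_n$ arises from a perturbation with $Y_-=0$ and $\psi=0$.
\end{lem}

\begin{proof}
We follow the value of $h_\pm$ along the part of a perturbed orbit governed by $X_\pm+\varepsilon Y_\pm$. There its derivative is $\varepsilon Y_\pm(h_\pm)$. At a point of the switching curve $y=\varepsilon\psi(x)$ we have
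\begin{equation}\label{eq:Phi}
h_+-h_-=\varepsilon\Phi+O(\varepsilon^2),\qquad \Phi=\psi\cdot\partial_y(h_+-h_-)\big|_\Sigma.
\end{equation}
The two crossings have opposite directions. Adding the four contributions, we obtain
\begin{equation}\label{eq:M}
M(t)=c_+\int_{\gamma_t^+}Y_+(h_+)\,d\tau+c_-\int_{\gamma_t^-}Y_-(h_-)\,d\tau+c_0[\Phi](t),
\end{equation}
where the non-zero constants $c_\pm$ and $c_0$ account for the time rescalings and the orientation.

If $Y=Y^u\partial_u+Y^v\partial_v$, then $Y(h)=-\lambda Y^u/u-Y^v/v$. As $Y$ ranges over the vector fields of degree at most $n$, this function ranges over the whole span of the monomials $u^iv^j$, $(i,j)\in E_n$. Moreover $\Phi$ is a linear combination of $\psi/u$ and $\psi/v$, so it is the restriction to $\Sigma$ of an element of this span. The lemma follows from \eqref{eq:bracket} and \eqref{eq:M}.
\end{proof}

\subsection{Laplace transforms}

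We write $\widehat g(s)=\int_0^\infty e^{-st}g(t)\,dt$. When we speak of the Laplace transform of $g$, we mean that this integral converges absolutely for large $s$. For real numbers $a,b>0$ and integers $k_1,k_2\geqslant0$, $k_3\geqslant1$, let
\begin{equation}\label{eq:G}
G(s)=\left(\frac{(a+b)^{a+b}}{a^ab^b}\right)^{s}\frac{\Gamma(as-k_1)\,\Gamma(bs-k_2)}{\Gamma((a+b)s+k_3)}.
\end{equation}
We attach to $X$ and $n$ the parameters
\begin{equation}\label{eq:param}
(a,b;k_1,k_2,k_3)=\begin{cases}(\lambda,\,1;\ 1,\,1,\,n)&\text{in case (S)},\\ (1,\,-\lambda-1;\ 1,\,n-1,\,2)&\text{in case (N)}.\end{cases}
\end{equation}
In both cases $k_1+k_2+k_3=n+2$ and $H_0=a^ab^b/(a+b)^{a+b}$.

\begin{propo}\label{P:Laplace}
Let $G$ be given by \eqref{eq:G} and \eqref{eq:param}. The Laplace transform maps $\Mel_n$ bijectively onto $\{PG: P\in\R[s],\ \deg P\leqslant n+1\}$. In particular $\dim\Mel_n=n+2$.
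\end{propo}

\begin{proof}
Along the orbits $d\tau=du/u$, so $d\tau\,dt=du\,dv/|uv|$. Each monomial has constant sign on $\mathcal D$, and therefore
\[
\widehat{J_{ij}}(s)=H_0^{-s}\iint_{\mathcal D}H^s\,u^iv^j\,\frac{du\,dv}{|uv|}.
\]
For large $s$ this is a convergent Beta integral. In case (N) one integrates first over $u>1+|v|$. With $\mu=-\lambda$, the result is
\[
H_0^{s}\,\widehat{J_{ij}}(s)=\begin{cases}\dfrac{\Gamma(\lambda s+i)\,\Gamma(s+j)}{\Gamma((\lambda+1)s+i+j+1)}&\text{in case (S)},\\[3ex]
(-1)^j\,\dfrac{\Gamma(s+j)\,\Gamma((\mu-1)s-i-j)}{\Gamma(\mu s-i+1)}&\text{in case (N)}.\end{cases}
\]
Let $(\xi)_k=\xi(\xi+1)\cdots(\xi+k-1)$, and consider the polynomials of degree $n+1$
\[
\Pi_{ij}(\alpha,\beta)=(\alpha-1)_{i+1}\,(\beta-1)_{j+1}\,(\alpha+\beta+i+j+1)_{n-1-i-j}.
\]
The identity $\Gamma(\xi+k)=(\xi)_k\Gamma(\xi)$ gives $\widehat{J_{ij}}(s)=\Pi_{ij}(\lambda s,s)\,G(s)$ in case (S). It gives the same formula with the factor $(-1)^n$ in case (N). Since the Laplace transform is injective, it remains to show that the polynomials $\Pi_{ij}(\lambda s,s)$, $(i,j)\in E_n$, span all polynomials of degree at most $n+1$.

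Let $(i,j)$ and $(k,l)$ belong to $E_n\cup\{(-1,-1)\}$. At the point $(\alpha,\beta)=(-k,-l)$ the three factors of $\Pi_{ij}$ vanish exactly when $k<i$, when $l<j$ and when $k+l>i+j$, respectively. Hence $\Pi_{ij}(-k,-l)\neq0$ if and only if $(k,l)=(i,j)$. These $\binom{n+3}{2}$ polynomials thus form a basis of the polynomials in $(\alpha,\beta)$ of degree at most $n+1$. Those with $(i,j)\in E_n$ span the polynomials that vanish at $(1,1)$.

Now let $P\in\R[s]$ have degree at most $n+1$. Since $\lambda\neq1$, the polynomial
\[
P(\beta)-P(1)\,\frac{\alpha-\lambda\beta}{1-\lambda}
\]
is well defined. It vanishes at $(1,1)$ and equals $P(s)$ at $(\lambda s,s)$.
\end{proof}

\section{Zeros of the Melnikov functions and cyclicity}\label{S:Zeros}

\subsection{A rule of signs for Laplace transforms}

Let $z_1<z_2<\cdots$ be an infinite sequence of real numbers tending to $+\infty$, and let $m_1,m_2,\dots$ be non-zero integers. Assume that the \emph{counting function}
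\[
N(z)=\sum_{z_j\leqslant z}m_j
\]
is bounded. Fix $\sigma>-z_1$. For $\operatorname{Re}s>-z_1$ we have
\begin{equation}\label{eq:Gq}
G_q(s):=\prod_{j=1}^q\left(\frac{\sigma+z_j}{s+z_j}\right)^{m_j}=\exp\int_{z_1}^\infty N(\min\{z,z_q\})\left(\frac1{s+z}-\frac1{\sigma+z}\right)dz.
\end{equation}
As $q\to\infty$ these functions converge to
\begin{equation}\label{eq:Ginf}
G_\infty(s)=\exp\int_{z_1}^\infty N(z)\left(\frac1{s+z}-\frac1{\sigma+z}\right)dz.
\end{equation}
A change of $\sigma$ multiplies $G_\infty$ by a positive constant. The quotient $G_\infty/G_q$ extends to a holomorphic function without zeros on $\operatorname{Re}s>-z_q$. So $G_\infty$ is meromorphic on $\mathbb C$. It has a pole of order $m_j$ at $-z_j$ if $m_j>0$, and a zero of order $-m_j$ there if $m_j<0$. Since $N$ is bounded, there are infinitely many poles and infinitely many zeros.

\begin{defi}
Let $d\geqslant0$ be an integer. A non-zero real multiple of $G_\infty$ is called \emph{$d$-admissible} if there is an index $j_0$ such that
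\[
m_j>0\ \text{ for all }j\leqslant j_0,\qquad N(z)\geqslant d+1\ \text{ for all }z\geqslant z_{j_0}.
\]
\end{defi}

\begin{main}\label{T:3}
Let $G$ be $d$-admissible and let $P$ be a non-zero real polynomial of degree at most $d$. Let $g$ be a real analytic function on $(0,\infty)$ with Laplace transform $PG$. Then $g$ has at most $d$ zeros in $(0,\infty)$, counted with multiplicity.
\end{main}

We postpone the proof to Section~\ref{S:Tech}. The next lemma shows that the theorem applies to our situation, with no arithmetic condition on $a/b$.

\begin{lem}\label{L:adm}
The function \eqref{eq:G} is $d$-admissible for $d=k_1+k_2+k_3-1$.
\end{lem}

\begin{proof}
The two Gamma factors in the numerator have simple poles at $s=-z$ for $z=(l-k_1)/a$ and $z=(l-k_2)/b$, where $l=0,1,2,\dots$ The denominator contributes simple zeros at $z=(l+k_3)/(a+b)$. After cancellations, these points define the sequences $z_j$ and $m_j$. For $z\geqslant k_3/(a+b)$ the counting function is
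\begin{align*}
N(z)&=(\lfloor az\rfloor+k_1+1)+(\lfloor bz\rfloor+k_2+1)-(\lfloor(a+b)z\rfloor-k_3+1)\\
&=d+2+\big(\lfloor az\rfloor+\lfloor bz\rfloor-\lfloor(a+b)z\rfloor\big).
\end{align*}
The last bracket takes only the values $0$ and $-1$. Writing it with fractional parts, we see that its mean value is $-1/2$. So $N$ is bounded and is not eventually constant, and the sequence $z_j$ is infinite.

We have $m_1>0$. Let $j_0+1$ be the first index with $m_{j_0+1}<0$. Then $z_{j_0+1}\geqslant k_3/(a+b)$, so $N\geqslant d+1$ on $[z_{j_0+1},\infty)$. Since $N(z_{j_0})>N(z_{j_0+1})$, the same inequality holds on $[z_{j_0},\infty)$.

Finally, $(\log\Gamma)''(\xi)=\sum_{l\geqslant0}(\xi+l)^{-2}$. Thus $\log G$ and $\log G_\infty$ have the same second derivative $\sum_j m_j(s+z_j)^{-2}$. Their first derivatives both tend to zero as $s\to+\infty$. For $G_\infty$ this holds because $N$ is bounded, and for $G$ because $(\log\Gamma)'(\xi)=\log\xi+o(1)$. Hence $G/G_\infty$ is constant.
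\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
By Lemma~\ref{L:space} and Proposition~\ref{P:Laplace}, $\widehat M=PG$ with $\deg P\leqslant n+1$. By Lemma~\ref{L:adm}, $G$ is $(n+1)$-admissible. Theorem~\ref{T:3} gives the upper bound.

Let $0<t_1<\dots<t_{n+1}$. Since $\dim\Mel_n=n+2$, some non-zero $M\in\Mel_n$ vanishes at these points. By the upper bound they are simple zeros. By Lemma~\ref{L:space}, $M$ is the Melnikov function of a perturbation with $Y_-=0$ and $\psi=0$. For small $\varepsilon\neq0$, the Implicit Function Theorem gives a hyperbolic fixed point of the return map near each $t_k$.
\end{proof}

\begin{obs}
A $d$-admissible function is also $d'$-admissible for $0\leqslant d'\leqslant d$. Hence the elements of $\Mel_n$ with transforms $G,sG,\dots,s^{n+1}G$ form an extended complete Chebyshev system on $(0,\infty)$.
\end{obs}

\subsection{Cyclicity under algebraic switching curves}

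To pass from first order to all orders, we show that the directions in $\mathcal L_n$ with vanishing Melnikov function are tangent to a manifold of centers. We then divide the displacement function by the equations of this manifold, as in Bautin's method (see \cite{Rou}).

\begin{proof}[Proof of Theorem \ref{T:2}]
Since $\lambda$ is irrational, $X$ is non-Hamiltonian. Fix a compact interval $K\subset(0,\infty)$ with non-empty interior. For $\xi\in\mathcal L_n$ near $X$ and $t\in K$, write the return map as $t+D(t;\xi)$. The derivative of $D$ at $\xi=X$ in a direction $(Y_+,Y_-,\dot f)$ is the function \eqref{eq:M}, with $Y_\pm$ linear and $\psi(x)=-\dot f(x,0)$.

\medskip
\noindent\emph{Step 1: these derivatives fill $\Mel_n$.}
Let $\mathcal R_k$ be the space of functions $p(x)/(uv)$ on $\Sigma$ with $\deg p\leqslant k+1$. We have $i-\lambda j\neq0$ for $(i,j)\neq(0,0)$. So \eqref{eq:bracket} gives
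\[
\Mel_n\subset\R J_{00}+[\mathcal R_n].
\]
The functions $u/v$, $1$ and $v/u$ span $\mathcal R_1$. By \eqref{eq:bracket} and Lemma~\ref{L:space} with $n=1$, the linear fields $Y_+$ produce every element of $\R J_{00}+[\mathcal R_1]$.

Let $r_0$ be the abscissa of the fold. On $\Sigma$ we have
\[
\partial_xh_\pm=\kappa\,\frac{x-r_0}{uv},\qquad X_\pm=(a_{11}^\pm x+b_1^\pm)\,\partial_x+a_{21}^\pm(x-r_0)\,\partial_y,
\]
for some constants $b_1^\pm$ and $\kappa\neq0$. Here $a_{21}^\pm\neq0$. The equations $X_\pm(h_\pm)=0$ and \eqref{eq:Phi} give
\[
\Phi=\frac{\psi(x)\,\ell(x)}{uv},\qquad \ell(x)=\kappa\left(\frac{a_{11}^-x+b_1^-}{a_{21}^-}-\frac{a_{11}^+x+b_1^+}{a_{21}^+}\right).
\]
By hypothesis $\ell$ has degree exactly one. The choices $\psi=x^2,\dots,x^n$ give numerators of degrees $3,\dots,n+1$. Together with $\mathcal R_1$, these functions span $\mathcal R_n$, which proves Step~1.

\medskip
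\noindent\emph{Step 2: a manifold of centers.}
Consider the polynomials $f=(y-\alpha x-\beta)w$, with $(\alpha,\beta)$ near $0$ and $w$ a polynomial of degree at most $n-1$ near $1$. The differential of this parametrization at $(0,0,1)$ is
\[
(\dot\alpha,\dot\beta,\dot w)\mapsto-\dot\alpha x-\dot\beta+y\dot w.
\]
It is injective, and $x^2,\dots,x^n$ span a complement of its image. So these polynomials form a germ of analytic submanifold of codimension $n-1$.

Each of the two linear fields marks three points on the line $y=\alpha x+\beta$, as in Section~\ref{S:Mel}. We require the two triples to coincide. These three equations are independent, because the three points of the upper field can be moved freely by varying $u$, $v$ and $\lambda$ in \eqref{eq:normal}. We obtain a germ of analytic submanifold $\mathcal C\subset\mathcal L_n$ of codimension $n+2$ through $X$. For $\xi\in\mathcal C$, the factor $w$ is positive on the bounded region under consideration, and the two first integrals agree on the switching line. Hence $D(\,\cdot\,;\xi)\equiv0$.

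\medskip
\noindent\emph{Step 3: conclusion.}
Choose analytic coordinates $(\eta,\eta')$ centered at $X$, with $\eta\in\R^{n+2}$ and $\mathcal C=\{\eta=0\}$. Then
\[
D(t;\eta,\eta')=\sum_{k=1}^{n+2}\eta_kD_k(t;\eta,\eta')
\]
with analytic functions $D_k$. By Step~1 the $n+2$ functions $D_k(\,\cdot\,;0,0)$ span $\Mel_n$, so they form a basis of it.

Suppose that a sequence of parameters tending to $X$ gives at least $n+2$ isolated zeros of $D$ in $K$. Then $\eta\neq0$ along this sequence. A subsequence of $D/|\eta|$ converges on $K$, with all its derivatives, to a non-zero element of $\Mel_n$. By Rolle's Theorem the limit has at least $n+2$ zeros counted with multiplicity. This contradicts Theorem~\ref{T:1}, so the cyclicity is at most $n+1$.

Conversely, by Step~1 some direction in $\mathcal L_n$ has a Melnikov function with $n+1$ simple zeros. This gives $n+1$ limit cycles.
\end{proof}

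\section{Examples}\label{S:Ex}

\subsection{A center formed by two saddles}

For $\lambda>0$, $\lambda\neq1$, let
\begin{align*}
X_+&=x\,\partial_x+\big(\lambda-(1+\lambda)x-\lambda y\big)\partial_y,\\
X_-&=\lambda(x-1)\,\partial_x+\big(\lambda-(1+\lambda)x-y\big)\partial_y.
\end{align*}
These vector fields have the first integrals $x^\lambda(1-x-y)$ and $(x+y)^\lambda(1-x)$, and both restrict to $x^\lambda(1-x)$ on $\Sigma$. The period annulus is the open parallelogram with vertices $(0,0)$, $(0,1)$, $(1,0)$, $(1,-1)$, with the fold removed. Here $a_{11}^+=1$, $a_{11}^-=\lambda$ and $a_{21}^+=a_{21}^-$. So Theorem~\ref{T:2} applies for every irrational $\lambda$.

For such $\lambda$, Theorem~\ref{T:1} has the following elementary meaning. Let $c\in\R$ and $R(x)=p(x)/(x(1-x))$, with $\deg p\leqslant n+1$. Unless $c=0$ and $R$ is constant, the system
\[
x_0^\lambda(1-x_0)=x_1^\lambda(1-x_1),\qquad c\log x_0+R(x_0)=c\log x_1+R(x_1)
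\]
has at most $n+1$ solutions with $0<x_0<x_1<1$.

\subsection{A resonant node}

For $\lambda=-2$ and $n=2$ the bound can be checked by hand. The arc $\gamma_t$ joins the points $-v=e^{-\theta}$ and $-v=e^{\theta}$ of $\Sigma$, where $\theta>0$ and $e^t=\cosh^2(\theta/2)$. The two resonant monomials give
\[
J_{00}=\theta,\qquad J_{2,-1}=-4\theta\cosh^2(\theta/2).
\]
By \eqref{eq:bracket}, the other monomials give linear combinations of $\sinh\theta$ and $\tanh(\theta/2)$. After multiplication by $\cosh(\theta/2)$, the space $\Mel_2$ has the basis
\[
\sinh(\theta/2),\quad\sinh(3\theta/2),\quad\theta\cosh(\theta/2),\quad\theta\cosh(3\theta/2).
\]
A non-trivial combination of these functions is odd. It solves a linear differential equation of order eight with real characteristic roots, so it has at most seven real zeros. At most three of them are positive, as Theorem~\ref{T:1} predicts.

\section{Technical lemmas and Proof of Theorem \ref{T:3}}\label{S:Tech}

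We first bound sign changes for rational transforms. We then pass to the limit in \eqref{eq:Gq}. In the rational case the counting function only needs to stay at least $d$. The spare unit in the definition of admissibility leaves room for perturbations, which we use at the end to split multiple zeros.

\subsection{Sign changes and M\"obius transformations}

For a real sequence, or a real continuous function on $(0,\infty)$, we denote by $S(\cdot)$ its number of sign changes, zero values being discarded. Let $R$ be a real rational function which is bounded at infinity and has only real poles. Then
\[
R=c+\widehat\varphi,
\]
where $c=R(\infty)$ and $\varphi$ is an exponential polynomial with real exponents. We define $S(R)=S(c,\varphi)$ as the largest number of sign changes of a list $(c,\varphi(t_1),\dots,\varphi(t_k))$ with $0<t_1<\dots<t_k$. This number is finite.

We use two classical forms of Descartes' rule \cite[Part V]{PS}:
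\begin{itemize}
\item a non-zero real entire power series has no more positive zeros than its coefficients have sign changes;
\item a non-zero solution of a linear differential equation of order $k$, with constant coefficients and real characteristic roots, has at most $k-1$ real zeros counted with multiplicity.
\end{itemize}
The next lemma is also classical. We include the proof because of the constant $c$.

\begin{lem}\label{L:moments}
Suppose that all poles of $R=c+\widehat\varphi$ are negative. Put
\[
c_0=c+\int_0^\infty\varphi(t)\,dt,\qquad c_k=\int_0^\infty t^k\varphi(t)\,dt\quad(k\geqslant1).
\]
Then $S(c_0,c_1,\dots)\leqslant S(R)$.
\end{lem}

\begin{proof}
We use induction on $S(c,\varphi)$. If it is zero, all the non-zero $c_k$ have the same sign. Otherwise, let $t_0>0$ be a point where $\varphi$ changes sign, or let $t_0=0$ if there is no such point. The pair $(-t_0c,\,(t-t_0)\varphi)$ has one sign change less than $(c,\varphi)$. Its associated sequence is $c_{k+1}-t_0c_k$.

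If $t_0=0$, this is the original sequence with its first term removed. If $t_0>0$, then up to positive factors it is the sequence of differences of $c_k/t_0^k$. In both cases it has at least $S(c_0,c_1,\dots)-1$ sign changes. The induction hypothesis completes the proof.
\end{proof}

\begin{lem}\label{L:Mobius}
Let $\widetilde R$ be a real rational function which is bounded at infinity and has only negative poles. Let $z\in\R$, let $\alpha\geqslant0$ be an integer, and put
\[
R(s)=(s+z)^{-\alpha}\,\widetilde R\left(-\frac1{s+z}\right).
\]
Then $S(R)\leqslant S(\widetilde R)$.
\end{lem}

\begin{proof}
Let $c_k$ be the sequence attached to $\widetilde R$ in Lemma~\ref{L:moments}. Then $\widetilde R(w)=\sum_kc_k(-w)^k/k!$ near $w=0$. So $R(s)=\sum_kc_k(s+z)^{-k-\alpha}/k!$ for large $s$. Inverting term by term, we get $R=c+\widehat\varphi$ with
\[
\varphi(t)=e^{-zt}\sum_{k+\alpha\geqslant1}\frac{c_k\,t^{k+\alpha-1}}{k!\,(k+\alpha-1)!}.
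\]
Here $c=c_0$ if $\alpha=0$, and $c=0$ otherwise. By Descartes' rule, $\varphi$ has no more sign changes than the coefficients of this series. For small $t>0$ it has the sign of the first non-zero coefficient, if there is one. Hence $S(c,\varphi)\leqslant S(c_0,c_1,\dots)$, and Lemma~\ref{L:moments} applies.
\end{proof}

\begin{propo}\label{P:rational}
Let $z_1<\dots<z_q$ be real numbers, let $m_1,\dots,m_q$ be integers, and put $N_j=m_1+\dots+m_j$. Suppose that for some $j_0\in\{1,\dots,q\}$
\[
m_j>0\ \text{ for }j\leqslant j_0,\qquad N_j\geqslant d\ \text{ for }j_0\leqslant j\leqslant q.
\]
Then, for every real polynomial $P$ of degree at most $d$, the function
\[
R(s)=P(s)\prod_{j=1}^q(s+z_j)^{-m_j}
\]
satisfies $S(R)\leqslant d$.
\end{propo}

\begin{proof}
Since $N_q\geqslant d$, the function $R=c+\widehat\varphi$ is bounded at infinity. We use induction on $q\geqslant j_0$.

Let $q=j_0$. Then $\varphi$ solves an equation of order $N_q$ with characteristic roots $-z_j$. So either $\varphi\equiv0$, or $\varphi$ has at most $N_q-1$ real zeros counted with multiplicity. If $N_q=d$, the constant $c$ adds at most one sign change, and $S(R)\leqslant d$. If $N_q>d$, then $R(s)=O(s^{d-N_q})$. Thus $c=0$ and $\varphi$ vanishes at $t=0$ to order at least $N_q-d-1$. This leaves at most $d$ positive zeros.

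Let $q>j_0$. Put $w=-1/(s+z_q)$, and $\widetilde z_j=1/(z_q-z_j)$ for $j<q$. Then $0<\widetilde z_1<\dots<\widetilde z_{q-1}$, and
\[
s+z_j=(s+z_q)(z_q-z_j)(w+\widetilde z_j),\qquad P(s)=(s+z_q)^d\,\widetilde P(w),
\]
where $\widetilde P$ is a real polynomial of degree at most $d$. Therefore
\[
R(s)=C\,(s+z_q)^{-(N_q-d)}\,\widetilde R(w),\qquad \widetilde R(w)=\widetilde P(w)\prod_{j=1}^{q-1}(w+\widetilde z_j)^{-m_j},
\]
with $C>0$. The induction hypothesis gives $S(\widetilde R)\leqslant d$. The poles of $\widetilde R$ are negative and $N_q-d\geqslant0$, so Lemma~\ref{L:Mobius} gives $S(R)\leqslant d$.
\end{proof}

\begin{obs}
Up to exponential factors, the operation of Lemma~\ref{L:Mobius} is the transition operator of a squared Bessel process, whose total positivity is classical \cite{Karlin}. The threshold $N_j\geqslant d$ was suggested by the existence condition for Wishart processes \cite{Bru}. Neither fact is used in the proofs.
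\end{obs}

\subsection{Passage to the limit}

From now on $G$, $P$ and $g$ are as in Theorem~\ref{T:3}. We choose $\sigma>-z_1$ so large that $e^{-\sigma t}g$ is integrable. After multiplying $P$ by a constant, we may assume that $G=G_\infty$. Let
\[
I=(z_{j_0},z_{j_0+1}),\qquad g_\zeta(t)=\int_0^te^{-\zeta y}g(t-y)\,dy.
\]
The function $g_\zeta$ satisfies $g_\zeta'=g-\zeta g_\zeta$, so it is analytic on $(0,\infty)$. Its Laplace transform is $\widehat g(s)/(s+\zeta)$.

\begin{lem}\label{L:limit}
Let $\zeta_1,\dots,\zeta_\nu$ be distinct points of $I$. For every sufficiently small $\delta\in\R^\nu$, the function $g+\sum_k\delta_kg_{\zeta_k}$ has at most $d$ sign changes.
\end{lem}

\begin{proof}
Call this function $\varphi$. Its transform is $EPG$, where
\[
E(s)=1+\sum_{k=1}^\nu\frac{\delta_k}{s+\zeta_k}=\prod_{k=1}^\nu\frac{s+\zeta_k'}{s+\zeta_k}.
\]
For small $\delta$ each $\zeta_k'$ is real and close to $\zeta_k$. So the segments joining $\zeta_k$ to $\zeta_k'$ are pairwise disjoint and lie in $I$. Multiplication by $E$ changes the counting function only on these segments, and by at most one. Hence, for $q>j_0$, the rational function $EPG_q$ satisfies the hypotheses of Proposition~\ref{P:rational}. It vanishes at infinity, so it is the transform of a function $\varphi_q$ with $S(\varphi_q)\leqslant d$.

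On the line $\operatorname{Re}s=\sigma$, the real part of $(s+z)^{-1}-(\sigma+z)^{-1}$ is non-positive. Moreover $N\geqslant0$ everywhere and $N\geqslant d+1$ on $[z_{j_0},\infty)$. So \eqref{eq:Gq} gives
\[
|G_q(s)|\leqslant\left|\frac{\sigma+z_{j_0}}{s+z_{j_0}}\right|^{d+1}\qquad(\operatorname{Re}s=\sigma).
\]
Thus $|EPG_q|\leqslant C/(1+|\operatorname{Im}s|)$ on this line, with $C$ independent of $q$. By dominated convergence and Plancherel's Theorem, $e^{-\sigma t}\varphi_q\to e^{-\sigma t}\varphi$ in $L^2(0,\infty)$.

Suppose that $\varphi$ had $d+1$ sign changes. Then there would be $d+2$ consecutive disjoint compact intervals on which $\varphi$ has strictly alternating signs. For large $q$, the integrals of $\varphi_q$ over these intervals would also alternate in sign. This contradicts $S(\varphi_q)\leqslant d$.
\end{proof}

\subsection{Splitting multiple zeros}

\begin{lem}\label{L:jets}
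Let $0<t_1<\dots<t_p$, let $\nu_1,\dots,\nu_p$ be positive integers, and put $\nu=\nu_1+\dots+\nu_p$. Then the vectors
\[
\big(g_\zeta^{(k)}(t_i)\big)_{1\leqslant i\leqslant p,\ 0\leqslant k<\nu_i},\qquad\zeta\in I,
\]
span $\R^\nu$.
\end{lem}

\begin{proof}
Otherwise there are polynomials $Q_i$, not all zero, such that $\sum_i(Q_i(\partial_t)g_\zeta)(t_i)=0$ for all $\zeta\in I$. The left side is entire in $\zeta$, so it vanishes for all $\zeta\in\mathbb C$. Using $g_\zeta'=g-\zeta g_\zeta$ repeatedly, we find that $\sum_iQ_i(-\zeta)\,g_\zeta(t_i)$ is a polynomial in $\zeta$. This sum is the Laplace transform, at $\zeta$, of the compactly supported distribution
\[
\sum_{i=1}^pQ_i(-\partial_y)\big(g(t_i-y)\,\mathbf 1_{(0,t_i)}(y)\big).
\]
Hence this distribution is supported at $y=0$.

Let $i$ be the largest index with $Q_i\neq0$, and put $t_0=0$. On $(t_{i-1},t_i)$ the distribution is the function $(Q_i(\partial_t)g)(t_i-y)$. So $Q_i(\partial_t)g$ vanishes on an interval, and by analyticity it vanishes on $(0,\infty)$. Then $g$ is an exponential polynomial and $PG$ is rational. This is impossible, because $P\neq0$ and $G$ has infinitely many poles.
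\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Let $t_1<\dots<t_p$ be zeros of $g$, with exact multiplicities $\nu_1,\dots,\nu_p$. We must show that $\nu=\nu_1+\dots+\nu_p$ is at most $d$. By Lemma~\ref{L:jets} there are $\zeta_1,\dots,\zeta_\nu\in I$ for which the corresponding vectors form a basis of $\R^\nu$.

Choose a cluster of $\nu_i$ distinct points near each $t_i$. We look for $\delta\in\R^\nu$ such that $\varphi=g+\sum_k\delta_kg_{\zeta_k}$ vanishes at all these $\nu$ points. Write the conditions as the vanishing of the divided differences of $\varphi$ of orders $0,\dots,\nu_i-1$ on each cluster. This is a linear system for $\delta$. As the clusters shrink to the points $t_i$, its matrix tends to an invertible one, by the choice of the $\zeta_k$. Its right side tends to zero, because $g$ vanishes to order $\nu_i$ at $t_i$. So the system has a solution $\delta$, and $\delta\to0$.

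For small $\delta$, the derivative $\varphi^{(\nu_i)}$ has no zeros on a fixed interval around $t_i$. By Rolle's Theorem, the $\nu_i$ zeros of $\varphi$ in that interval are simple. Hence $\varphi$ has at least $\nu$ sign changes, and Lemma~\ref{L:limit} gives $\nu\leqslant d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} L.~Q. Arakaki and D.~Panazzolo, \emph{On the multiplicity of crossing limit cycles of double diagonalizable piecewise linear vector fields}, arXiv:2611.23230 (2026).

\bibitem{BBLN} J.~L.~R. Bastos, C.~A. Buzzi, J.~Llibre and D.~D. Novaes, \emph{Melnikov analysis in nonsmooth differential systems with nonlinear switching manifold}, arXiv:1810.02993 (2018).

\bibitem{BGKP} A.~Belton, D.~Guillot, A.~Khare and M.~Putinar, \emph{Preservers of totally positive kernels and P\'olya frequency functions}, arXiv:2110.08206 (2021).

\bibitem{Bru} M.-F. Bru, \emph{Wishart processes}, J. Theoret. Probab., 4 (1991), pp.~725--751.

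\bibitem{BPT} C.~Buzzi, C.~Pessoa and J.~Torregrosa, \emph{Piecewise linear perturbations of a linear center}, Discrete Contin. Dyn. Syst., 33 (2013), pp.~3915--3936.

\bibitem{CFN} V.~Carmona, F.~Fern\'andez-S\'anchez and D.~D. Novaes, \emph{Uniform upper bound for the number of limit cycles of planar piecewise linear differential systems with two zones separated by a straight line}, Appl. Math. Lett., 137 (2023), 108501.

\bibitem{CFN2} V.~Carmona, F.~Fern\'andez-S\'anchez and D.~D. Novaes, \emph{A succinct characterization of period annuli in planar piecewise linear differential systems with a straight line of nonsmoothness}, J. Nonlinear Sci., 33 (2023).

\bibitem{Karlin} S.~Karlin, \emph{Total Positivity, Vol.~I}, Stanford University Press, 1968.

\bibitem{KP} D.~Karp and E.~Prilepkina, \emph{Completely monotonic gamma ratio and infinitely divisible H-function of Fox}, arXiv:1501.05388 (2015).

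\bibitem{LHR} F.~Liang, M.~Han and V.~G. Romanovski, \emph{Bifurcation of limit cycles by perturbing a piecewise linear Hamiltonian system with a homoclinic loop}, Nonlinear Anal., 75 (2012), pp.~4355--4374.

\bibitem{LH} X.~Liu and M.~Han, \emph{Bifurcation of limit cycles by perturbing piecewise Hamiltonian systems}, Internat. J. Bifur. Chaos, 20 (2010), pp.~1379--1390.

\bibitem{LP} J.~Llibre and E.~Ponce, \emph{Three nested limit cycles in discontinuous piecewise linear differential systems with two zones}, Dyn. Contin. Discrete Impuls. Syst. Ser.~B, 19 (2012), pp.~325--335.

\bibitem{Nov} D.~Novikov, \emph{On limit cycles appearing by polynomial perturbation of Darbouxian integrable systems}, arXiv:0704.3217 (2007).

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{Rou} R.~Roussarie, \emph{Bifurcations of Planar Vector Fields and Hilbert's Sixteenth Problem}, Birkh\"auser, 1998.

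\bibitem{SC} C.~C. Santos and O.~A.~R. Cespedes, \emph{Melnikov analysis for planar piecewise linear vector fields with algebraic switching curve $y^n-x^m=0$}, arXiv:2202.02846 (2022).

\bibitem{TDJ} H.~Taghavian, R.~Drummond and M.~Johansson, \emph{Logarithmically completely monotonic rational functions}, arXiv:2302.08773 (2023).

\bibitem{WZZ} J.~Wang, J.~Zhou and L.~Zhao, \emph{On the number of limit cycles bifurcating from the linear center with an algebraic switching curve}, arXiv:2012.03566 (2020).

\bibitem{XY} Z.~Xu and J.~Yu, \emph{A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line}, arXiv:2610.39490 (2026).

\end{thebibliography}

\end{document}
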